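\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Op}{Open Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hbar}{\overline H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title[Sharp rates without convexity]{Sharp homogenization rates for planar and for quasiconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

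\begin{document}

\begin{abstract}
We prove that in two dimensions the periodic homogenization error is $o(\eps^{1/3})$ for every Lipschitz coercive Hamiltonian, and that this cannot be replaced by any prescribed faster rate, even for level-set quasiconvex Hamiltonians. In dimension three or higher, we construct a level-set quasiconvex Hamiltonian whose error has exact order $\eps^{1/3}$. This settles the two open problems of Jang, Sun, Tran, and Yu.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, we assume that
\begin{equation}\label{H}
H\in C^{0,1}(\R^n\times\R^n),\qquad H(\cdot,P)\text{ is $\Z^n$-periodic},\qquad \lim_{|P|\to\infty}\min_yH(y,P)=+\infty.
\end{equation}
Given $g\in\BUC(\R^n)\cap\Lip(\R^n)$ and $\eps\in(0,1)$, denote by $u^\eps$ the viscosity solution of
\begin{equation}\label{micro}
\begin{cases}
u^\eps_t+H\left(\frac x\eps,Du^\eps\right)=0\qquad&\text{in }\R^n\times(0,\infty),\\
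u^\eps(x,0)=g(x)&\text{on }\R^n.
\end{cases}
\end{equation}
For each $P\in\R^n$, there is exactly one constant $\Hbar(P)$ for which the cell problem $H(y,P+Dv)=\Hbar(P)$ has a viscosity solution on $\T^n$. As $\eps\to0$, the functions $u^\eps$ have a locally uniform limit $u$, which solves
\begin{equation}\label{eff}
\begin{cases}
u_t+\Hbar(Du)=0\qquad&\text{in }\R^n\times(0,\infty),\\
u(x,0)=g(x)&\text{on }\R^n;
\end{cases}
\end{equation}
see \cite{LPV,Evans,Tran}. Capuzzo-Dolcetta and Ishii \cite{CDI} bounded the error by $O(\eps^{1/3})$. Recently, Jang, Sun, Tran, and Yu \cite{JSTY} showed that this order is attained when $n\geq3$. They asked whether the error is $o(\eps^{1/3})$ when $n=2$. They also asked for the optimal rates when $H$ is \emph{level-set quasiconvex}, that is, when all the sets $\{P:H(y,P)\leq\mu\}$ are convex. We answer both questions.

\subsection{Main results}

Our main theorem improves the estimate of \cite{CDI} for every Hamiltonian in the plane.

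\begin{theorem}\label{thm:upper}
Assume $n=2$ and \eqref{H}. For all $C_0,T>0$,
\[
\lim_{\eps\to0}\ \sup_{\Lip(g)\leq C_0}\frac{\|u^\eps-u\|_{L^\infty(\R^2\times[0,T])}}{\eps^{1/3}}=0.
\]
\end{theorem}

This convergence can be arbitrarily slow, already for one datum and a quasiconvex Hamiltonian. We write
\[
E(\eps)=\|u^\eps-u\|_{L^\infty(\R^n\times[0,1])}.
\]

\begin{theorem}\label{thm:2D}
Assume $n=2$, and let $(a_j)_{j\geq1}$ be nonnegative and summable. There are a level-set quasiconvex $H$ satisfying \eqref{H}, a datum $g\in\BUC(\R^2)\cap\Lip(\R^2)$, and $c>0$ such that
\begin{equation}\label{profile}
E(\eps)\geq c\,(a_j\eps)^{1/3}\qquad(2^{-j}\leq\eps<2^{1-j},\ j\geq1).
\end{equation}
In particular:
\begin{itemize}
\item[(i)] for any positive function $\omega$ with $\omega(0+)=0$, one can choose such $H,g$ with
\[
\limsup_{\eps\to0}\frac{E(\eps)}{\omega(\eps)\,\eps^{1/3}}=+\infty;
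\]
\item[(ii)] for any $\alpha>1/3$, one can choose such $H,g$ with $E(\eps)\geq c\,\eps^{1/3}\log^{-\alpha}(e+\eps^{-1})$ for all $\eps\in(0,1)$.
\end{itemize}
\end{theorem}

From dimension three on, a quasiconvex Hamiltonian can attain the bound of \cite{CDI} at all scales.

\begin{theorem}\label{thm:3D}
Assume $n\geq3$. There are a level-set quasiconvex $H$ satisfying \eqref{H}, a datum $g\in\BUC(\R^n)\cap\Lip(\R^n)$, and $c,C>0$ such that
\[
c\,\eps^{1/3}\leq E(\eps)\leq C\eps^{1/3}\qquad(0<\eps<1).
\]
\end{theorem}

\subsection{Relevant literature}

The estimate of \cite{CDI} combines the perturbed test function method \cite{Evans} with discounted correctors; see \cite[Chapter 4]{Tran} for an exposition. For convex $H$, the optimal rate is $O(\eps)$, as proved by Tran and Yu \cite{TY} after partial results in \cite{MTY}. Cooperman \cite{Coop} showed that a nonconvex $H$ can produce an error of order $\eps^{1/2}$, by forcing a player in a differential game to switch between two channels.

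The closest work to ours is \cite{JSTY}. It gives the optimal rate $O(\eps^{1/2})$ for $n=1$, with a quasiconvex example. It also gives examples, which are not quasiconvex, with $E(\eps)\geq c\,\eps^{1/3}\log^{-4/3}(e+\eps^{-1})$ for $n=2$ and $E(\eps)\geq c\,\eps^{1/3}$ for $n\geq3$. Our results complete this picture.
\begin{itemize}
\item Theorem \ref{thm:upper} answers \cite[Open Problem 1.2]{JSTY} affirmatively. Theorem \ref{thm:2D} shows that the answer is sharp, and it lowers the logarithmic exponent $4/3$ to any number above $1/3$.
\item Together with the one-dimensional results just quoted, the three theorems answer \cite[Open Problem 1.1]{JSTY}. The optimal rates in the quasiconvex class are $O(\eps^{1/2})$ for $n=1$, $o(\eps^{1/3})$ for $n=2$, and $O(\eps^{1/3})$ for $n\geq3$. They coincide with the rates in the general class.
\end{itemize}

Our examples use the mechanism of \cite{JSTY}: two channels carry interlaced bumps, and the two resulting envelopes of plane waves nearly agree. We make the bumps oscillate in the energy level rather than in the momentum, which keeps the sublevel sets convex.

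In the plane, correctors need not admit a continuous selection \cite[Appendix A]{JSTY}. The proof of Theorem \ref{thm:upper} locates their large jumps instead. It uses the fact that disjoint loops on $\T^2$ have parallel homology classes. For minimizing curves of convex problems, intersection arguments of this kind are classical \cite{Hedlund,Bangert}, and two-dimensional Aubry--Mather theory was applied to convergence rates in \cite{MTY}. Here we apply the topological fact to level sets of differences of subsolutions, which requires no convexity.

\subsection{An open problem}
Theorem \ref{thm:2D}(i) concerns a sequence of scales. We do not determine the best lower bound that can hold at all scales simultaneously.

\begin{Op}
Assume $n=2$ and \eqref{H}. Is $\sum_{j\geq1}2^jE(2^{-j})^3$ always finite? In other words, is the summability assumption in Theorem \ref{thm:2D} necessary?
\end{Op}

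\subsection*{Organization of the paper}
Section \ref{sec:2D} contains the proof of Theorem \ref{thm:upper}. Section \ref{sec:qc}, which is independent of it, contains the proofs of Theorems \ref{thm:2D} and \ref{thm:3D}.

Differential inequalities are understood in the viscosity sense, and $L\geq1$ denotes a Lipschitz constant of $H$. We use the following standard facts, for which we refer to \cite{Tran}. The function $\Hbar$ is coercive and $L$-Lipschitz. If $\Lip(g)\leq C_0$, then $u^\eps$ and $u$ are $R_0$-Lipschitz on $\R^n\times[0,\infty)$ for some $R_0=R_0(H,C_0)$. A finite-valued supremum of equi-Lipschitz subsolutions is a subsolution. Finally, a Lipschitz subsolution $w_1$ and a Lipschitz supersolution $w_2$ of the equation in \eqref{micro}, or of that in \eqref{eff}, satisfy
\begin{equation}\label{cone}
(w_1-w_2)(x,t)\leq\max_{|x'-x|\leq Lt}(w_1-w_2)(x',0).
\end{equation}

\section{The two-dimensional case}\label{sec:2D}

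In the argument of \cite{CDI}, correctors with error $\la$ are $O(1/\la)$-Lipschitz in the momentum, and a penalization of size $\la$ has Hessian of order $1/\la$. This leads to the bound $C(\la+\eps/\la^2)$. We will replace the second term by $\delta\eps/\la^2$, with $\delta$ arbitrarily small. We first select subsolutions of the cell problems whose jumps of size greater than $\delta$ are confined to finitely many cylinders over Lipschitz curves. We then build a penalization whose gradient crosses these cylinders slowly.

Fix $C_0,T>0$ and put $R=R_0+1$. We write $\xi=(P,\tau)\in\R^2\times\R$ for a space-time gradient, and set
\begin{align*}
\cS(\xi)&=\{v\in C(\T^2):\tau+H(y,P+Dv)\leq0\text{ in }\T^2\},\\
\cA_\rho&=\{\xi:|\xi|\leq\rho,\ \tau+\Hbar(P)\leq0\}.
\end{align*}
For $\xi\in\cA_{R+1}$, the set $\cS(\xi)$ is nonempty because it contains the correctors at $P$. By coercivity, its elements are $\Lambda$-Lipschitz for some $\Lambda=\Lambda(H,R)\geq1$. Put $B=\Lambda+1$.

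We now fix $\delta\in(0,1)$. Note that $R,\Lambda,B$ do not depend on $\delta$.

\subsection{A topological lemma}

Call a nonempty open set $\Omega\subsetneq\T^2$ \emph{thin} if there are a unit vector $e\in\R^2$ and $\zeta\in C^\infty(\T^2)$ such that $D\zeta=e$ in $\Omega$. On such a set, the component of $P$ along $e$ can be absorbed into the unknown function.

\begin{lemma}\label{lem:top}
There is a finite family $\cO$ of thin sets with the following property. If $f:\T^2\to\R$ is $2\Lambda$-Lipschitz and $\max f-\min f\geq\delta$, then for some $\Omega\in\cO$ and one choice of sign,
\[
\max_{\overline\Omega}(\pm f)\geq\max_{\partial\Omega}(\pm f)+\frac\delta4.
\]
\end{lemma}

\begin{proof}
Cover $\T^2$ by finitely many open discs of diameter at most $\delta/(16\Lambda)$. Let $\cO$ consist of those unions of these discs that are thin.

We may assume that $\max f=-\min f\geq\delta/2$. Let $U_\pm$ be the union of the discs that meet $\{\pm f\geq\delta/4\}$, and let $\Omega_\pm$ be a component of $U_\pm$ containing a maximum point of $\pm f$. Then $\Omega_\pm$ is a union of discs, and
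\[
\pm f\geq\delta/8\quad\text{on }\overline{\Omega}_\pm,\qquad \pm f<\delta/4\quad\text{on }\partial\Omega_\pm\subset\partial U_\pm.
\]
It suffices to show that one of $\Omega_\pm$ is thin.

Let $N_\pm$ be the component of $\{\pm f>0\}$ containing $\overline\Omega_\pm$. A loop in $N_+$ and a loop in $N_-$ are disjoint, so their homology classes $m_\pm\in\Z^2$ have intersection number $\det(m_+,m_-)=0$. If $N_+$ contains two loops with linearly independent classes, then every loop in $N_-$ therefore has class zero. Hence, in at least one of $N_\pm$, the classes of all loops are orthogonal to a fixed unit vector $e$. On that set, the closed form $e\cdot dy$ has zero periods, so it has a smooth primitive. Multiplying the primitive by a cutoff that is compactly supported in $N_\pm$ and equals one on $\overline\Omega_\pm$ gives $\zeta$.
\end{proof}

\subsection{Selection of subsolutions of the cell problems}

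The next proposition is the main step. Its point is that each $F_i$ is a function of one variable.

\begin{proposition}\label{prop:cells}
There are $r>0$, unit vectors $k_1,\dots,k_N\in\R^2$, and $L$-Lipschitz functions $F_1,\dots,F_N:\R\to\R$ such that the following holds with
\[
G_i(\xi)=\tau+F_i(k_i\cdot P).
\]
Suppose that $\cK\subset\cA_{R+1}$ has diameter at most $r$, and that each $G_i$ is either positive throughout $\cK$ or negative throughout $\cK$. Then one can choose $v_\xi\in\cS(\xi)$ for all $\xi\in\cK$ so that
\begin{equation}\label{close}
\|v_\xi\|_\infty\leq B,\qquad\|v_\xi-v_{\xi'}\|_\infty\leq\delta\qquad(\xi,\xi'\in\cK).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to obtain the second inequality, since the first then follows by subtracting a common constant. Put $\eta=\delta/100$.

\medskip
\noindent\emph{Definition of the $F_i$.}
For each $\Omega\in\cO$, fix $e$ and $\zeta$ as in the definition of a thin set, and a unit vector $k\perp e$. Choose $r>0$ so that $r\|\zeta\|_\infty\leq\eta$ for all these $\zeta$. For each $\Omega$, the set
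\[
\{v+s\zeta:\Lip(v)\leq\Lambda,\ v(0)=0,\ |s|\leq R+1\}
\]
is compact in $C(\T^2)$, so it contains a finite $\eta$-net. Let $i=1,\dots,N$ enumerate the pairs $(\Omega,\psi)$ with $\Omega\in\cO$ and $\psi$ in the corresponding net. For such a pair, put $k_i=k$ and
\[
F_i(p)=\inf\left\{c:\ \exists\,\phi\in C(\overline\Omega)\text{ with }|\phi-\psi|\leq\eta\text{ on }\overline\Omega\text{ and }H(y,pk+D\phi)\leq c\text{ in }\Omega\right\}.
\]
We have $F_i\geq\min H$, and $F_i<\infty$ because $\psi$ is Lipschitz. If $\phi$ is admissible for $(p,c)$, then it is admissible for $(p',c+L|p-p'|)$. Thus $F_i$ is $L$-Lipschitz.

\medskip
\noindent\emph{Transfer on thin sets.}
Let $\xi=(P,\tau)$ and $\xi'=(P',\tau')$ belong to $\cK$, and let $v'\in\cS(\xi')$ and $\Omega\in\cO$. We claim that there is $\phi\in C(\overline\Omega)$ with
\begin{equation}\label{transfer}
\tau+H(y,P+D\phi)\leq0\quad\text{in }\Omega,\qquad|\phi-v'|\leq3\eta\quad\text{on }\overline\Omega.
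\end{equation}
We may assume that $v'(0)=0$. Then $w'=v'+(P'\cdot e)\zeta$ lies within $\eta$ of some $\psi$ in the net. Let $i$ be the index of $(\Omega,\psi)$. Since $D\zeta=e$ in $\Omega$, we have $H(y,(P'\cdot k)k+Dw')\leq-\tau'$ in $\Omega$. Hence $G_i(\xi')\leq0$, and the assumption on $\cK$ gives $G_i(\xi)<0$. So there is $w\in C(\overline\Omega)$ with $|w-\psi|\leq\eta$ and $H(y,(P\cdot k)k+Dw)\leq-\tau$ in $\Omega$. The function $\phi=w-(P\cdot e)\zeta$ satisfies the differential inequality in \eqref{transfer}, and
\[
|\phi-v'|\leq|w-w'|+|P-P'|\,|\zeta|\leq3\eta.
\]

\medskip
\noindent\emph{The first alternative.}
Say that $v\in C(\T^2)$ is \emph{improvable} if there are $\xi'\in\cK$, $v'\in\cS(\xi')$, and $\Omega\in\cO$ such that
\begin{equation}\label{improve}
\max_{\overline\Omega}(v'-v)\geq\max_{\partial\Omega}(v'-v)+\frac\delta4.
\end{equation}
Suppose that for every $\xi\in\cK$, some $v_\xi\in\cS(\xi)$ is not improvable. Normalize it by $v_\xi(0)=0$. By Lemma \ref{lem:top}, each difference $v_\xi-v_{\xi'}$ has oscillation less than $\delta$, and we are done.

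\medskip
\noindent\emph{The second alternative.}
Otherwise, there is $\xi_0\in\cK$ such that every element of $\cS(\xi_0)$ is improvable. Starting from any $v_0\in\cS(\xi_0)$, we define a nondecreasing sequence in $\cS(\xi_0)$. Given $v_m$, take $v_m'$ and $\Omega_m$ as in \eqref{improve}, and add a constant to $v_m'$ so that
\begin{equation}\label{margin}
\max_{\partial\Omega_m}(v_m'-v_m)=-\frac\delta8,\qquad\max_{\overline\Omega_m}(v_m'-v_m)\geq\frac\delta8.
\end{equation}
For every $\xi\in\cK$, let $\phi_m^\xi$ be given by \eqref{transfer} for $v_m'$ and $\Omega_m$, and extend it by $-\infty$ outside $\overline\Omega_m$. Set
\[
v_{m+1}=\max\{v_m,\phi_m^{\xi_0}\}.
\]
Since $\phi_m^{\xi_0}<v_m$ on $\partial\Omega_m$, this function is continuous and belongs to $\cS(\xi_0)$.

The difference $v_{m+1}-v_m$ is nonnegative and $2\Lambda$-Lipschitz, and its maximum is at least $\delta/8-3\eta>0$. Its integral is thus bounded below by a positive constant independent of $m$. As the $v_m$ are equi-Lipschitz, $v_m\to+\infty$ uniformly. Fix $M$ with $v_M>v_0$ on $\T^2$, and define
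\[
v_\xi=\max_{0\leq m<M}\phi_m^\xi\qquad(\xi\in\cK).
\]
The choice of $M$ gives $v_{\xi_0}=v_M$. In particular, the sets $\overline\Omega_m$, $m<M$, cover $\T^2$. So every $v_\xi$ is finite, and \eqref{transfer} yields $|v_\xi-v_{\xi'}|\leq6\eta\leq\delta$.

It remains to check that $v_\xi\in\cS(\xi)$. On $\partial\Omega_m$, for $m<M$, \eqref{margin} gives
\[
\phi_m^\xi\leq v_m-\frac\delta8+3\eta\leq v_M-\frac\delta8+3\eta\leq v_\xi-\frac\delta8+9\eta<v_\xi.
\]
Consequently, near any $y\in\T^2$, the function $v_\xi$ is the maximum of those $\phi_m^\xi$ for which $y\in\Omega_m$. These are finitely many continuous subsolutions near $y$, so $v_\xi\in\cS(\xi)$.
\end{proof}

\subsection{Gluing the selections}

Let $\la\in(0,1)$. Fix a smooth probability density $\varrho$ supported in $[-1,1]$, and put
\[
F_i^\la(p)=\int F_i\left(p-\frac{\la s}{8NL}\right)\varrho(s)\,ds,\qquad G_i^\la(\xi)=\tau+F_i^\la(k_i\cdot P).
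\]
Then $|G_i^\la-G_i|\leq\la/(8N)$. Fix a smooth $\beta:\R\to[-3,3]$ with $0\leq\beta'\leq1$ and $\beta(s)=s$ on $[-2,2]$. Define
\[
\sigma_i(\xi)=\beta\left(\frac{G_i^\la(\xi)}\la\right),\qquad d(\xi,\xi')=\frac2r|\xi-\xi'|+8N\max_i|\sigma_i(\xi)-\sigma_i(\xi')|.
\]

\begin{lemma}\label{lem:V}
There is a function $V:\T^2\times\R^3\to[-B,B]$, which is $\Lambda$-Lipschitz in $y$, such that
\begin{align}
\tau+H(y,P+D_yV(y,\xi))&\leq3L\la\quad\text{in }\T^2&&(\xi\in\cA_R),\label{Vsub}\\
|V(y,\xi)-V(y,\xi')|&\leq\frac\delta\la|\xi-\xi'|+2B\,d(\xi,\xi')&&(\xi,\xi'\in\R^3).\label{Vlip}
\end{align}
\end{lemma}

\begin{proof}
For $\xi_0\in\cA_R$, let $U(\xi_0)=\{\xi\in\cA_R:d(\xi,\xi_0)\leq1\}$. This set has diameter at most $r$. Since $N$ intervals of length $1/(2N)$ cannot cover $[0,1]$, there is $s\in[0,1]$ with $|\sigma_i(\xi_0)-s|>1/(4N)$ for all $i$.

If $\sigma_i(\xi_0)>s$, then $\sigma_i>s+1/(8N)$ on $U(\xi_0)$. By the properties of $\beta$, we get $G_i^\la/\la>s+1/(8N)$, and hence $G_i>s\la$, on $U(\xi_0)$. Likewise, if $\sigma_i(\xi_0)<s$, then $G_i<s\la$ on $U(\xi_0)$. Therefore Proposition \ref{prop:cells} applies to
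\[
\cK=\{(P,\tau-s\la):(P,\tau)\in U(\xi_0)\}\subset\cA_{R+1}.
\]
It provides $\Lambda$-Lipschitz functions $v_{\xi_0,\xi_1}$, indexed by $\xi_1=(P_1,\tau_1)\in U(\xi_0)$, with
\[
\tau_1+H(y,P_1+Dv_{\xi_0,\xi_1})\leq\la,\qquad\|v_{\xi_0,\xi_1}\|_\infty\leq B,\qquad\|v_{\xi_0,\xi_1}-v_{\xi_0,\xi_1'}\|_\infty\leq\delta.
\]
Set
\[
V(y,\xi)=\max\left\{-B,\ \sup_{\xi_0\in\cA_R,\ \xi_1\in U(\xi_0)}\left(v_{\xi_0,\xi_1}(y)-\frac\delta\la|\xi-\xi_1|-2B\,d(\xi,\xi_0)\right)\right\}.
\]
The bound and the Lipschitz estimates are immediate, since $d$ satisfies the triangle inequality.

Let $\xi\in\cA_R$. The pair $\xi_0=\xi_1=\xi$ contributes at least $-B$. We may therefore discard the outer maximum, and also all pairs with $d(\xi,\xi_0)>1$. For the other pairs, $\xi\in U(\xi_0)$. If $|\xi-\xi_1|>\la$, then $(\xi_0,\xi_1)$ contributes less than $(\xi_0,\xi)$, so it can be discarded too. Each remaining function is a subsolution of $\tau+H(y,P+Dv)\leq(2+L)\la$, and \eqref{Vsub} follows.
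\end{proof}

\subsection{Construction of the penalization}

Put $C_1=R^2/2+1$.

\begin{lemma}\label{lem:Psi}
There is $\la_0=\la_0(H,R,\delta)>0$ such that for every $\la\in(0,\la_0)$ one can find $\Psi\in C^2(\R^3)$ with
\begin{equation}\label{Psi}
\Psi(0)\leq0,\qquad\Psi(z)\geq R|z|-C_1\la\qquad(z\in\R^3),
\end{equation}
for which $z\mapsto V(y,D\Psi(z))$ is $3\delta\la^{-2}$-Lipschitz for every $y\in\T^2$.
\end{lemma}

\begin{proof}
Let $\chi(s)=\int_0^s\beta$, so that $0\leq\chi(s)\leq3|s|$. Define nonnegative functions $\theta_i\in C^2(\R)$ by
\[
\theta_i''=3\la|(F_i^\la)''|,\qquad\theta_i(0)=\theta_i'(0)=0.
\]
With $A=16BN/\delta$, set
\[
\Theta(\xi)=\frac{|\xi|^2}2+A^2\sum_{i=1}^N\left(\la^2\chi\left(\frac{G_i^\la(\xi)}\la\right)+\theta_i(k_i\cdot P)\right),\qquad\Psi(z)=\sup_{\xi\in\R^3}\{\xi\cdot z-\la\Theta(\xi)\}.
\]

\medskip
\noindent\emph{The Lipschitz estimate.}
With $\beta,\beta'$ evaluated at $G_i^\la/\la$, the Hessian of the $i$th summand is
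\[
\beta'\,DG_i^\la\otimes DG_i^\la+\left(\la\beta\,(F_i^\la)''+\theta_i''\right)(k_i,0)\otimes(k_i,0).
\]
The second term is nonnegative because $|\beta|\leq3$. Since $\beta'\geq(\beta')^2$ and $\la D\sigma_i=\beta'DG_i^\la$, we obtain
\begin{equation}\label{hess}
D^2\Theta\geq I+A^2\la^2\sum_iD\sigma_i\otimes D\sigma_i.
\end{equation}
Thus $D\Theta$ is a $C^1$ diffeomorphism of $\R^3$, $\Psi\in C^2$, and $\la D\Theta(D\Psi(z))=z$. If $z$ moves with unit velocity $\dot z$ and $\xi=D\Psi(z)$, then \eqref{hess} gives
\[
|\dot\xi|^2+A^2\la^2\sum_i(D\sigma_i\cdot\dot\xi)^2\leq\dot\xi\cdot D^2\Theta\,\dot\xi=\frac{\dot\xi\cdot\dot z}\la\leq\frac{|\dot\xi|}\la.
\]
Hence $|\dot\xi|\leq1/\la$ and $|D\sigma_i\cdot\dot\xi|\leq1/(A\la^2)$. By \eqref{Vlip}, the Lipschitz constant of $V(y,D\Psi(\cdot))$ is at most
\[
\frac\delta{\la^2}+\frac{4B}{r\la}+\frac{16BN}{A\la^2}\leq\frac{3\delta}{\la^2},
\]
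provided that $\la\leq\delta r/(4B)$.

\medskip
\noindent\emph{The size of $\Theta$.}
Since $\int\varrho'=0$, for almost every $p$,
\[
\la(F_i^\la)''(p)=8NL\int\left(F_i'\left(p-\frac{\la s}{8NL}\right)-F_i'(p)\right)\varrho'(s)\,ds.
\]
By the continuity of translations in $L^1_{\rm loc}(\R)$, we have $\int_{-R}^R\theta_i''\to0$ as $\la\to0$. So $\theta_i\to0$ uniformly on $[-R,R]$. Also, $\la^2\chi(G_i^\la/\la)\leq3\la|G_i^\la|\to0$ uniformly for $|\xi|\leq R$. As $A$ and $N$ are independent of $\la$, it follows that $\Theta\leq C_1$ on $\{|\xi|\leq R\}$ for small $\la$. This gives the lower bound in \eqref{Psi}. Finally, $\Psi(0)\leq0$ because $\Theta\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We record a standard form of the doubling of variables.

\begin{lemma}\label{lem:test}
Let $w_1,w_2$ be continuous and $\psi$ be $C^1$ near $\hat X\in\R^3$. Suppose that $w_1-w_2-\psi-\la|\cdot-\hat X|$ has a local maximum at $\hat X$. Then there are $X_m,Y_m\to\hat X$, $\pi_m\in D^+w_1(X_m)$, and $\pi_m'\in D^-w_2(Y_m)$ such that
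\[
\limsup_{m\to\infty}|\pi_m-\pi_m'-D\psi(\hat X)|\leq\la.
\]
\end{lemma}

\begin{proof}
Let $(X_m,Y_m)$ maximize
\[
w_1(X)-w_2(Y)-\psi(X)-m|X-Y|^2-\la\bigl(|X-\hat X|^2+m^{-2}\bigr)^{1/2}-|X-\hat X|^2
\]
over $X,Y$ in a small closed ball centered at $\hat X$. Then $X_m,Y_m\to\hat X$, so these points are interior for large $m$. The conclusion follows by fixing each of the two variables in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\Lip(g)\leq C_0$, and put
\[
\la=(3\delta\eps)^{1/3},\qquad\gamma=6L\la.
\]
Take $\eps$ so small that $\la<\la_0$ and $\la+\gamma\leq1$. This restriction is independent of $g$. By Lemma \ref{lem:Psi},
\begin{equation}\label{slow}
z\longmapsto\eps V(y,D\Psi(z))\quad\text{is $\la$-Lipschitz for every }y.
\end{equation}

\medskip
\noindent\emph{Estimate of $u-u^\eps$.}
Let $0<\alpha<\la$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For $X=(x,t)\in\R^2\times[0,T)$ and $X'=(x',t')\in\R^2\times[0,\infty)$, define
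\begin{align*}
\Phi(X,X')={}&u(X')-u^\eps(X)-\Psi(X'-X)+\eps V\left(\frac x\eps,D\Psi(X'-X)\right)\\
&-\gamma(t+t')-\alpha\left(\langle x\rangle+\frac1{T-t}\right).
\end{align*}
The functions $u,u^\eps$ are $R_0$-Lipschitz and agree at time zero. So \eqref{Psi} gives
\begin{equation}\label{Phi}
\Phi\leq-|X'-X|+2R_0\min\{t,t'\}+C_1\la+B\eps-\alpha\left(\langle x\rangle+\frac1{T-t}\right).
\end{equation}
Hence $\Phi$ attains its maximum at some $(\hat X,\hat X')$. Suppose that $\hat t,\hat t'>0$, and write $\xi=(P,\tau)=D\Psi(\hat X'-\hat X)$.

First fix $X=\hat X$. By \eqref{slow}, the function
\[
X'\longmapsto u(X')-\Psi(X'-\hat X)-\gamma t'-\la|X'-\hat X'|
\]
has a maximum at $\hat X'$. The Lipschitz bound for $u$ gives $|(P,\tau+\gamma)|\leq R_0+\la$, so $|\xi|\leq R$. Lemma \ref{lem:test} with $w_1=u$ and $w_2=0$, together with \eqref{eff}, gives $\tau+\gamma+\Hbar(P)\leq2L\la$. Therefore $\xi\in\cA_R$.

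Next fix $X'=\hat X'$. By \eqref{slow} again, Lemma \ref{lem:test} applies at $\hat X$ with
\[
w_1(X)=\eps V\left(\frac x\eps,\xi\right),\qquad w_2=u^\eps,\qquad\psi(X)=\Psi(\hat X'-X)+\gamma t+\alpha\left(\langle x\rangle+\frac1{T-t}\right).
\]
Write $X_m=(x_m,t_m)$. Since $w_1$ is independent of $t$, we have $\pi_m=(q_m,0)$, and \eqref{Vsub} gives $\tau+H(x_m/\eps,P+q_m)\leq3L\la$. The vector $\pi_m'\in D^-u^\eps(Y_m)$ lies within $\la+o(1)$ of
\[
\left(P+q_m-\alpha\frac{\hat x}{\langle\hat x\rangle},\ \tau-\gamma-\frac\alpha{(T-\hat t)^2}\right).
\]
We use the supersolution inequality for $u^\eps$ and let $m\to\infty$ with $\eps$ fixed. Since $H$ is Lipschitz and $X_m-Y_m\to0$,
\[
0\leq\tau-\gamma+H\left(\frac{x_m}\eps,P+q_m\right)+2L\la+L\alpha+o(1)\leq-\gamma+5L\la+L\alpha+o(1).
\]
This contradicts $\gamma=6L\la$ and $\alpha<\la$.

Thus $\min\{\hat t,\hat t'\}=0$, and \eqref{Phi} gives $\max\Phi\leq C_1\la+B\eps$. Taking $X'=X$ and letting $\alpha\to0$, we conclude that
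\[
u-u^\eps\leq(C_1+12LT)(3\delta\eps)^{1/3}+2B\eps\qquad\text{on }\R^2\times[0,T].
\]
The constants $C_1,L,B$ do not depend on $\delta$. Letting $\eps\to0$ and then $\delta\to0$ gives
\begin{equation}\label{onesided}
\lim_{\eps\to0}\ \eps^{-1/3}\sup_{\Lip(g)\leq C_0}\ \sup_{\R^2\times[0,T]}(u-u^\eps)=0.
\end{equation}

\medskip
\noindent\emph{Estimate of $u^\eps-u$.}
The Hamiltonian
\[
\widetilde H(y,P)=-H(y,-P)+(L+1)(|P|-R_0)_+
\]
satisfies \eqref{H}. Since $u^\eps$ is $R_0$-Lipschitz, $-u^\eps$ solves \eqref{micro} with $\widetilde H$ and $-g$ in place of $H$ and $g$. Its limit $-u$ is therefore the corresponding effective solution. Applying \eqref{onesided} to $\widetilde H$ completes the proof.
\end{proof}

\section{The quasiconvex case}\label{sec:qc}

We prove Theorems \ref{thm:2D} and \ref{thm:3D} by one construction. Write $x=(x_1,\dots,x_n)$ and $P=(p_1,\dots,p_n)$. When $n=2$, the symbols $x_3$, $p_3$, and $e_3$ are to be read as zero.

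\subsection{Construction of $H$}

Let $K(s)=\int_0^{|s|}\min\{\nu,1\}\,d\nu$. This function is convex and Lipschitz, and it equals $s^2/2$ on $[-1,1]$. Let $h_0,h_1:\R^2\to[0,\infty)$ be bounded Lipschitz functions of $(\mu,s)$ such that
\begin{equation}\label{hi}
h_0h_1=0,\qquad h_i(\cdot,s)\text{ is $\tfrac14$-Lipschitz},\qquad\tfrac12K-h_i(\mu,\cdot)\text{ is convex}.
\end{equation}
They will be specified at the end of the section. For $i=0,1$, put
\[
\chi_i(y_2)=\min\{1,\,2+2(-1)^i\cos2\pi y_2\}\in[0,1],\qquad h(y_2,\mu,s)=\sum_{i=0}^1\chi_i(y_2)h_i(\mu,s).
\]
Let $H_0(y,P)$ be the unique $\mu\in\R$ satisfying
\begin{equation}\label{H0}
\mu+h(y_2,\mu,p_3)=p_1+K(p_3),
\end{equation}
and define
\[
H(y,P)=\max\{H_0(y,P),\,|P|-8\}.
\]

\begin{lemma}\label{lem:H}
The Hamiltonian $H$ satisfies \eqref{H} and is level-set quasiconvex. Moreover,
\[
\Hbar(P)\geq p_1+K(p_3)\qquad(P\in\R^n).
\]
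\end{lemma}

\begin{proof}
The left side of \eqref{H0} increases in $\mu$ with slope at least $1/2$. So $H_0$ is well defined and Lipschitz, and \eqref{H} follows. Furthermore,
\begin{equation}\label{sublevel}
H_0(y,P)\leq\mu\quad\Longleftrightarrow\quad p_1+K(p_3)-h(y_2,\mu,p_3)\leq\mu.
\end{equation}
The function
\[
K-h=\sum_{i=0}^1\left(\chi_i\left(\tfrac12K-h_i\right)+\tfrac12(1-\chi_i)K\right)
\]
is convex in $s$. Thus $H_0$, and hence $H$, has convex sublevel sets.

Since $H$ depends on $y$ only through $y_2$, the cell problem has a Lipschitz solution depending only on $y_2$. Since $H_0$ does not depend on $p_2$, we get $H_0(y,P)\leq\Hbar(P)$ for almost every $y$, and then for every $y$. Let $\mu=p_1+K(p_3)$, and choose $i$ with $h_i(\mu,p_3)=0$. At $y_2=i/2$ we have $\chi_{1-i}=0$, so $h(y_2,\mu,p_3)=0$ and $H_0(y,P)=\mu$.
\end{proof}

With $L$ a Lipschitz constant of $H$, we take
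\[
g(x)=\min\{2|x_1|+|x_3|,\ 3L+9\}.
\]
Then $g(x)=2|x_1|+|x_3|$ for $|x|\leq L+3$. In view of \eqref{cone}, the truncation plays no role at the points $(x,1)$ with $|x|\leq2$.

\subsection{Explicit subsolutions}

\begin{proposition}\label{prop:lower}
Let $s\in[0,1]$, with $s=0$ if $n=2$. Let $\kappa\in(0,1/2]$ and $\rho\in(0,1]$, and let $J\subset[-1/2,1/2]$ be a closed interval of length $\ell>0$. Suppose that for $i=0,1$ there is a finite set $\cM_i\subset J$ such that every point of $J$ is within distance $\rho$ of $\cM_i$, and $h_i(\cdot,s)\geq\kappa\rho$ on $\cM_i$. If $\rho^3\leq\eps\ell$, then
\[
(u^\eps-u)(e_1+se_3,1)\geq\frac{\kappa\rho}8.
\]
\end{proposition}

\begin{proof}
\emph{The effective solution.}
The function
\[
\bar u(x,t)=2|x_1-t|+\max_{|\nu|\leq1}\left\{\nu x_3-\frac{t\nu^2}2\right\}
\]
solves $\bar u_t+\bar u_{x_1}+K(\bar u_{x_3})=0$ with datum $2|x_1|+|x_3|$. Indeed, the first term depends only on $x_1-t$, and for $t>0$ the second is a $C^1$ solution of $w_t+K(w_{x_3})=0$. By Lemma \ref{lem:H}, $\bar u$ is a supersolution of the effective equation. Hence \eqref{cone} gives
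\begin{equation}\label{uupper}
u(e_1+se_3,1)\leq\frac{s^2}2.
\end{equation}

\medskip
\noindent\emph{Two nearby envelopes.}
For $\mu\in[-1,1]$, set
\[
b(\mu)=\frac{\kappa\rho}{2\ell}\int_J(1+\min\{\mu,\nu\})(1-\max\{\mu,\nu\})\,d\nu.
\]
Then $b\in C^{1,1}$ and
\begin{equation}\label{b}
b''=-\frac{\kappa\rho}\ell\mathbf 1_J,\qquad0\leq b(\mu)\leq\kappa\rho(1-|\mu|),\qquad b\geq\frac{\kappa\rho}8\ \text{ on }J.
\end{equation}
Put $\cM_i^*=\cM_i\cup\{-1,1\}$ and
\[
f(\mu;x_1,t)=\mu(x_1-t)+b(\mu)x_1,\qquad w_i(x_1,t)=\max_{\mu\in\cM_i^*}f(\mu;x_1,t).
\]
We claim that
\begin{equation}\label{compat}
|w_0-w_1|\leq\eps\qquad\text{on }\R\times[0,1].
\end{equation}
If the maximum of $f(\cdot\,;x_1,t)$ over $[-1,1]$ is attained at an endpoint, then $w_0=w_1$. By \eqref{b}, it is attained at $-1$ when $x_1\leq0$, and at $1$ when $x_1\geq2$. In the remaining case, $0<x_1<2$. Since $f$ is affine in $\mu$ on each side of $J$, it then has a maximum point $\mu_*\in J$, and $\partial_\mu f(\mu_*)=0$. Evaluating at a point of $\cM_i$ within distance $\rho$ of $\mu_*$, we find
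\[
0\leq f(\mu_*;x_1,t)-w_i(x_1,t)\leq\frac{x_1}2\,\frac{\kappa\rho}\ell\,\rho^2\leq\eps\qquad(i=0,1).
\]
This proves \eqref{compat}.

\medskip
\noindent\emph{The microscopic subsolution.}
For $i=0,1$ and $\mu\in\cM_i^*$, let
\[
W_{i,\mu}(x,t)=f(\mu;x_1,t)+sx_3-K(s)x_1+\eps\left((-1)^i\cos\frac{2\pi x_2}\eps-1\right),
\]
and let $W$ be the maximum of these finitely many smooth functions. A test function touching $W$ from above at $(x,t)$, with $0<t<1$, also touches an active $W_{i,\mu}$. Its time derivative is therefore $-\mu$, and its spatial gradient $P$ satisfies
\[
p_1=\mu+b(\mu)-K(s),\qquad|p_2|\leq2\pi,\qquad p_3=s,
\]
with all other components equal to zero. Since the index $i$ is active, \eqref{compat} gives
\[
2\eps(-1)^i\cos\frac{2\pi x_2}\eps\geq w_{1-i}-w_i\geq-\eps.
\]
Thus $\chi_i(x_2/\eps)=1$, and $h(x_2/\eps,\mu,s)\geq h_i(\mu,s)\geq b(\mu)$. For $\mu=\pm1$, the last inequality holds because $b(\pm1)=0$. By \eqref{sublevel}, $H_0(x/\eps,P)\leq\mu$. Moreover, $|\mu+b(\mu)|\leq1$, so $|p_1|\leq3/2$ and $|P|-8\leq-1\leq\mu$. Hence $W$ is a subsolution of the equation in \eqref{micro} on $\R^n\times(0,1)$.

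At $t=0$, we have $W\leq2|x_1|+|x_3|$. By \eqref{cone} and \eqref{b}, for any $\mu\in\cM_0$,
\[
u^\eps(e_1+se_3,1)\geq W_{0,\mu}(e_1+se_3,1)=b(\mu)+\frac{s^2}2\geq\frac{\kappa\rho}8+\frac{s^2}2.
\]
Subtracting \eqref{uupper} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:2D} and \ref{thm:3D}}

Let $\varphi_i(\mu)=((-1)^i\sin2\pi\mu)_+$ for $i=0,1$. These functions are $2\pi$-Lipschitz and vanish on $\Z$. Their product is zero, and each takes the value $1$ once per period.

\begin{proof}[Proof of Theorem \ref{thm:2D}]
Put $\ell_j=c_0(a_j+2^{-j/2})$, with $c_0>0$ chosen so that $\sum_j\ell_j=1$. Choose intervals $J_j=[\nu_j,\nu_j+\ell_j]\subset[-1/2,1/2]$ with disjoint interiors, and set
\[
m_j=\left\lceil(2^j\ell_j^2)^{1/3}\right\rceil,\qquad\rho_j=\frac{\ell_j}{m_j}.
\]
Since $2^j\ell_j^2\geq c_0^2$, there is $c_1>0$ such that
\begin{equation}\label{rho}
c_12^{-j}\ell_j\leq\rho_j^3\leq2^{-j}\ell_j\qquad(j\geq1).
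\end{equation}
With $\kappa=1/(8\pi)$, define
\[
h_i(\mu,s)=\kappa\sum_{j\geq1}\rho_j\,\varphi_i\left(\frac{\mu-\nu_j}{\rho_j}\right)\mathbf 1_{J_j}(\mu).
\]
Each summand vanishes at the endpoints of $J_j$, so \eqref{hi} holds. For $2^{-j}\leq\eps<2^{1-j}$, we apply Proposition \ref{prop:lower} with $s=0$, $J=J_j$, $\rho=\rho_j$, and $\cM_i=\{\mu\in J_j:h_i(\mu,0)=\kappa\rho_j\}$. By \eqref{rho}, we have $\rho_j^3\leq\eps\ell_j$, and
\[
E(\eps)\geq\frac{\kappa\rho_j}8\geq c\,(a_j\eps)^{1/3}.
\]
This is \eqref{profile}.

For (i), choose $j_1<j_2<\cdots$ with $\omega(2^{-j_m})\leq4^{-m}$. Take $a_{j_m}=8^{-m}$, and $a_j=0$ for the other $j$. The quotient in (i) is then at least $c\,2^m$ at $\eps=2^{-j_m}$. For (ii), take $a_j=j^{-3\alpha}$.
\end{proof}

In the plane, different scales occupy disjoint intervals of energy levels. A third momentum variable lets all scales use the same interval.

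\begin{proof}[Proof of Theorem \ref{thm:3D}]
The upper bound is the estimate of \cite{CDI}; see also \cite[Chapter 4]{Tran}. For the lower bound, fix $\vartheta\in C_c^\infty((3/4,3/2))$ with $0\leq\vartheta\leq1=\vartheta(1)$. Fix $\kappa\in(0,1/(8\pi)]$ with $\kappa\|\vartheta''\|_\infty\leq1/2$, and define
\[
h_i(\mu,s)=\kappa\sum_{j\geq1}4^{-j}\,\vartheta(2^js)\,\varphi_i(4^j\mu).
\]
The functions $s\mapsto\vartheta(2^js)$ have disjoint supports contained in $(0,1)$. Hence $h_0h_1=0$, and the partial sums are uniformly Lipschitz, with constant at most $1/4$ in $\mu$. Their second derivatives in $s$ are at most $1/2=K''/2$ on $(0,1)$ and vanish elsewhere. So \eqref{hi} holds for the partial sums, and by uniform convergence it holds for $h_0,h_1$.

Given $\eps\in(0,1)$, choose $j\geq1$ with $64^{-j}\leq\eps<64^{1-j}$. Proposition \ref{prop:lower} applies with
\[
s=2^{-j},\qquad J=[-1/2,1/2],\qquad\rho=4^{-j},\qquad\cM_i=\{\mu\in J:\varphi_i(4^j\mu)=1\}.
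\]
It gives $E(\eps)\geq\kappa4^{-j}/8\geq\kappa\eps^{1/3}/32$.
\end{proof}

\end{document}
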